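\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{Mthm}{Main Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\Wu}{\mathcal W^{\rm uu}}
\newcommand{\Ws}{\mathcal W^{\rm ss}}
\newcommand{\Dc}{D^{\rm c}}
\newcommand{\du}{d^{\rm u}}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\amin}{\alpha_{\rm min}}
\newcommand{\amax}{\alpha_{\rm max}}
\newcommand{\BM}{\mathrm{BM}^1(M)}
\newcommand{\e}{\varepsilon}

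\title[The amount of nonhyperbolicity: a short proof]{The amount of nonhyperbolicity:\\ a short proof along strong unstable disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider partially hyperbolic diffeomorphisms with one-dimensional center, minimal strong foliations, and blender-horseshoes of both types. D\'iaz, Gelfert, and Zhang proved that the entropy of the level sets of the center Lyapunov exponent is a continuous function of the exponent. They also proved that the zero level contains a union of center curves of full entropy on which the exponent converges uniformly.

We give a short proof of their theorem. It uses no approximation by basic sets, no pressure functions, and no concatenation of center curves. We first modify the center potential so that it is Lipschitz along strong unstable leaves. One feedback rule on strong unstable disks then makes its Birkhoff sums follow a prescribed sequence, with almost no loss of entropy. The same argument gives the restricted variational principle at exponent zero.
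\end{abstract}

\maketitle

\section{Introduction}

When the center bundle of a partially hyperbolic diffeomorphism is contracted along some orbits and expanded along others, one expects many orbits along which it is neutral. D\'iaz, Gelfert, and Zhang \cite{DGZ} determined the entropy of these orbits for a large class of robustly transitive maps. The purpose of this paper is to prove their theorem by a short and direct argument.

Let $f$ be a $C^1$ diffeomorphism of a closed Riemannian manifold $M$ with a partially hyperbolic splitting $TM=E^{\rm ss}\oplus E^{\rm c}\oplus E^{\rm uu}$ into nontrivial bundles, where $\dim E^{\rm c}=1$. We assume that $f\in\BM$: both strong foliations are minimal, and there are a stable and an unstable blender-horseshoe (see Section~\ref{ss.context}). Dynamical coherence is not assumed.

Write $\Dc f^n(x)=Df^n|_{E^{\rm c}(x)}$ and $\varphi=\log\|\Dc f\|$. The \emph{center exponent} of an invariant probability measure $\mu$ is $\chi^{\rm c}(\mu)=\int\varphi\,d\mu$. Its extreme values $\amin$ and $\amax$ are attained by ergodic measures, by compactness and ergodic decomposition. Let
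\begin{align*}
\cL(\alpha)&=\Big\{x\in M\colon \lim_{n\to\pm\infty}\frac1n\log\|\Dc f^n(x)\|=\alpha\Big\},\\
\cH(\alpha)&=\sup\big\{h_\mu(f)\colon \mu\text{ ergodic},\ \chi^{\rm c}(\mu)=\alpha\big\}.
\end{align*}
We denote by $\htop(f,Y)$ Bowen's entropy of a set $Y\subset M$.

\begin{Mthm}[\cite{DGZ}]
For every $f\in\BM$, the function $\alpha\mapsto\htop(f,\cL(\alpha))$ is continuous on $[\amin,\amax]$, and
\[
0<\htop(f,\cL(0))=\lim_{\alpha\nearrow0}\cH(\alpha)=\lim_{\beta\searrow0}\cH(\beta).
\]
In addition, $\cL(0)$ contains a union $\Lambda(0)$ of non-degenerate curves tangent to $E^{\rm c}$ such that
\begin{enumerate}
\item $\htop(f,\Lambda(0))=\htop(f,\cL(0))$,
\item $\frac1n\log\|\Dc f^n(x)\|\to0$ as $n\to\pm\infty$, uniformly in $x\in\Lambda(0)$.
\end{enumerate}
\end{Mthm}

The Main Theorem follows at once from Theorems~\ref{thmA} and~\ref{thmB} below.

For step skew-products, the entropy spectrum was described in \cite{DGR19}. The proof in \cite{DGZ} treats nonzero exponents by means of restricted pressures, their Legendre--Fenchel transforms, and exhausting families of basic sets. It relies on the horseshoe constructions of \cite{DGS20} (see also \cite{BZ19,YZ20,Z}) and on the nonhyperbolic sets of positive entropy of \cite{BBD16}. The set $\Lambda(0)$ is obtained there by concatenating center curves through an infinite sequence of basic sets. The equality $\htop(f,\cL(0))=\cH(0)$ was left open in \cite{DGZ}. It was later proved in \cite{DGRZ}, using cascades of horseshoes and Feldman--Katok convergence; the skew-product case is in \cite{DGR22}.

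None of these results is used here, and the equality at zero comes out of the same argument as the other values. Besides the definition of a blender-horseshoe and the basic theory of the strong foliations, we only use the general facts on entropy listed in Appendix~\ref{app}.

\section{Statement of results and context}

We fix the setting in Section~\ref{ss.context} and state the results in Section~\ref{ss.results}. Section~\ref{ss.idea} outlines the method and its sources.

\subsection{Context}\label{ss.context}

Let $\Ws$ and $\Wu$ be the invariant foliations tangent to $E^{\rm ss}$ and $E^{\rm uu}$ \cite{HPS77}. A foliation is \emph{minimal} if all of its leaves are dense.

\begin{definition}[The class $\BM$, \cite{DGZ}]
A partially hyperbolic diffeomorphism $f$ with one-dimensional center belongs to $\BM$ if
\begin{itemize}
\item[(M)] $\Ws$ and $\Wu$ are minimal, and
\item[(B)] some positive iterate of $f$ has an unstable blender-horseshoe, and some positive iterate has a stable one.
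\end{itemize}
\end{definition}

Blender-horseshoes are recalled in Section~\ref{ss.blender}; for examples of maps in $\BM$ see \cite[Section 2.4]{DGZ}. Condition (B) implies $\amin<0<\amax$. The class is invariant under $f\mapsto f^{-1}$. This operation preserves the entropy of each measure and changes the sign of its exponent, so that $\cH_{f^{-1}}(-\alpha)=\cH_f(\alpha)$. From now on, $f\in\BM$.

A change of metric alters $\log\|\Dc f^n\|$ by a bounded amount. By \cite{G07}, we may thus assume that $\|Df|_{E^{\rm ss}}\|\le\lambda$ and $\|Df^{-1}|_{E^{\rm uu}}\|\le\lambda$ for some $\lambda\in(0,1)$. We use the following notation.
\begin{itemize}
\item $\du$ is the distance within leaves of $\Wu$. The sets $\Wu(x,r)$ and $\Ws(x,r)$ are closed balls in the leaves, and $\Ws(Y,r)=\bigcup_{y\in Y}\Ws(y,r)$.
\item $d_n(x,y)=\max_{0\le k\le n}d(f^k(x),f^k(y))$.
\item $S_n\phi=\sum_{k=0}^{n-1}\phi\circ f^k$, and $\|\phi\|$ is the supremum norm. Since $\dim E^{\rm c}=1$, we have $S_n\varphi=\log\|\Dc f^n\|$.
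\item $\omega$ is a nondecreasing modulus of continuity for both $\log\|\Dc f\|$ and $\log\|\Dc f^{-1}\|$, with $\omega(t)\to0$ as $t\to0$.
\item A \emph{center curve} is a compact $C^1$ curve $\gamma$ tangent to $E^{\rm c}$, and $|\gamma|$ is its length. By Peano's theorem, every point lies on center curves of every small length.
\end{itemize}

\subsection{Results}\label{ss.results}

\begin{maintheorem}[Entropy spectrum]\label{thmA}
Every $\alpha\in[\amin,\amax]$ is the center exponent of an ergodic measure, and
\[
\htop(f,\cL(\alpha))=\cH(\alpha).
\]
The function $\cH$ is continuous on $[\amin,\amax]$ and concave on each of the intervals $[\amin,0]$ and $[0,\amax]$. Moreover, $\cH(0)>0$.
\end{maintheorem}

\begin{maintheorem}[Center curves in the zero level]\label{thmB}
There is a union $\Lambda(0)\subset\cL(0)$ of pairwise disjoint center curves, all of the same positive length, that satisfies (1) and (2) of the Main Theorem.
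\end{maintheorem}

These statements are due to \cite{DGZ}, except for the variational principle at $\alpha=0$, which is due to \cite{DGRZ}. Our contribution is the proof.

\subsection{Branching and steering of disks}\label{ss.idea}

We work with one auxiliary function $U(\alpha)$. Roughly, it is the exponential rate at which \emph{every} strong unstable disk splits into separated subdisks with finite-time exponent $\alpha$. Such splittings can be composed, so $U$ is concave. We prove that
\[
U(\alpha)\le\cH(\alpha)\le\htop(f,\cL(\alpha))\le U(\alpha)\qquad\text{for }\amin<\alpha\le0 .
\]
The middle inequality is Bowen's. For the last one, we show that an orbit segment whose center is not expanded can be shadowed from any disk after a short delay.

For the first one, we choose each new splitting so that it pushes the Birkhoff sum back towards its target. As $\varphi$ is only continuous, later choices could change earlier sums by an unbounded amount. We remove this difficulty beforehand, replacing $\varphi$ by a function with the same averages and bounded distortion.

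The center curves need no separate construction. We steer points so that their center derivative decays subexponentially in both time directions, yet fast enough to absorb the distortion. Every short center curve through such a point then lies in $\cL(0)$.

Several ingredients come from earlier work. Lemma~\ref{l.SH} is the property SH of Pujals and Sambarino \cite{PS06}. Lemma~\ref{l.curve} is the usual estimate at hyperbolic times, as in \cite{ABV00}. The separated sets in Proposition~\ref{p.upper} are the skeletons of \cite{DGR17,DGS20,DGZ}, and the idea of compensating their weak hyperbolicity by a sojourn in a blender is found in \cite{DGR17,BZ19,DGS20,YZ20}. Counting orbits on strong unstable disks is the basis of unstable entropy \cite{HHW17}. Alternating between two signs on a family of disks is the flip-flop idea of \cite{BBD16}. Lemma~\ref{l.psi}, which is in the spirit of Sinai's lemma \cite{S72}, allows us to dispense with the control at all scales used in \cite{BBD16}.

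\subsection{Organization of the paper}

Section~\ref{s.geometry} contains the geometric part of the proof. In Section~\ref{s.branching} we define $U$ and show that it bounds the entropy of the level sets. Section~\ref{s.steering} contains the steering argument and the proof of Theorem~\ref{thmA}. Theorem~\ref{thmB} is proved in Section~\ref{s.curves}. The facts (E1)--(E6) on entropy are stated in Appendix~\ref{app}.

\section{Blender-horseshoes, minimality, and shadowing}\label{s.geometry}

The goal of this section is Proposition~\ref{p.shadow}. We repeatedly use the following consequence of minimality and compactness: given $\rho>0$, there is $R$ such that every ball $\Wu(x,R)$ is $\rho$-dense in $M$.

\subsection{Blender-horseshoes}\label{ss.blender}

An unstable blender-horseshoe of $g=f^{n_+}$ is the maximal $g$-invariant set $\Gamma$ in a compact box $\mathbf C$, subject to the conditions of \cite[Section 3.2]{BD12} (see \cite[Section 2.1]{DGS20} and \cite[Section 6.1]{DGZ} for the present setting). We need only two features of the definition.
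\begin{itemize}
\item[(B1)] The map $g|_\Gamma$ is conjugate to the full shift on two symbols, and it expands $E^{\rm c}$ uniformly.
\item[(B2)] The box $\mathbf C$ contains a family of compact strong unstable disks of bounded diameter, called \emph{in-between}, whose union has nonempty interior. The $g$-image of each of them contains another one.
\end{itemize}
A stable blender-horseshoe is an unstable one for the inverse map.

\begin{lemma}[Uniform center growth]\label{l.SH}
There is $a>0$ with the following property. For every $r>0$ there is $C_r\ge0$ such that, for every $x\in M$, there are $y\in\Wu(x,r)$ and $y'\in\Ws(x,r)$ with
\[
S_n\varphi(f^j(y))\ge an-C_r,\qquad S_n\varphi(f^{-j-n}(y'))\le -an+C_r\qquad\text{for all }j,n\ge0 .
\]
\end{lemma}

\begin{proof}
Let $\Gamma^+=\bigcap_{k\ge0}g^{-k}(\mathbf C)$. By (B1), there is a multiple $q$ of $n_+$ such that $S_q\varphi>1$ on $\Gamma$. The compact sets $g^k(\Gamma^+)$ decrease to $\Gamma$, so $S_q\varphi>1$ on them for large $k$. Cutting orbit segments into blocks of length $q$, we get $C$ such that $S_n\varphi(f^j(z))\ge n/q-C$ for all $z\in\Gamma^+$ and $j,n\ge0$.

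By (B2) and a nested intersection, every in-between disk meets $\Gamma^+$. By (M), there is $R$ such that every ball $\Wu(x,R)$ contains an in-between disk. Hence, if $\lambda^NR\le r$, there is $y\in\Wu(x,r)$ with $f^N(y)\in\Gamma^+$. The first $N$ iterates only affect the constant. This gives $y$, and the same argument for $f^{-1}$ gives $y'$.
\end{proof}

\subsection{Center curves}

\begin{lemma}[Lengths of iterates]\label{l.curve}
Let $\gamma$ be a center curve through $z$, and let $\ell_0,\dots,\ell_n>0$ satisfy
\[
|\gamma|\,\exp\Big(S_k\varphi(z)+\sum_{j<k}\omega(\ell_j)\Big)\le\ell_k\qquad\text{for }k=0,\dots,n .
\]
Then $|f^k(\gamma)|\le\ell_k$ for $k=0,\dots,n$.
\end{lemma}

\begin{proof}
If $|f^j(\gamma)|\le\ell_j$ for all $j<k$, then $S_k\varphi\le S_k\varphi(z)+\sum_{j<k}\omega(\ell_j)$ on $\gamma$. Integrating $e^{S_k\varphi}$ along $\gamma$ gives $|f^k(\gamma)|\le\ell_k$.
\end{proof}

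\begin{lemma}[Reaching a center curve]\label{l.hit}
For every $r>0$ there is $N\in\mathbb N$ such that $f^N(\Wu(x,r))$ meets $\Ws(\gamma,r)$ for every $x\in M$ and every center curve $\gamma$ of length $r$.
\end{lemma}

\begin{proof}
We claim that there is $\rho=\rho(r)>0$ such that $\Wu(y,r)$ meets $\Ws(\gamma,r)$ whenever $y$ is $\rho$-close to the midpoint $z$ of $\gamma$. Use the exponential chart at $z$, with coordinates $v=(v_s,v_c,v_u)$ given by the splitting and with the maximum norm. The bundles are uniformly continuous. So, at a small scale $t=t(r)$, the curve $\gamma$ and the strong leaves are graphs of small slope over the corresponding subspaces. Moving along $\gamma$ and then along $\Ws$, and respectively along $\Wu(y,r)$, we obtain for $\rho\ll t$ continuous maps
\begin{align*}
G(v_s,v_c)&\in\Ws(\gamma,r), & |G(v_s,v_c)-(v_s,v_c,0)|&\le t/2,\\
G'(v_u)&\in\Wu(y,r), & |G'(v_u)+(0,0,v_u)|&\le t/2,
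\end{align*}
defined for $|v|\le t$. The map $v\mapsto v-G(v_s,v_c)+G'(v_u)$ sends $\{|v|\le t\}$ into itself. By Brouwer's theorem it has a fixed point, and there $G=G'$. This proves the claim.

Now take $R$ such that all balls $\Wu(\cdot,R)$ are $\rho$-dense, and $N$ such that $\lambda^N(R+r)\le r$. Then $f^N(\Wu(x,r))\supset\Wu(f^N(x),R+r)$, and the claim applies.
\end{proof}

\subsection{Shadowing from an arbitrary disk}

\begin{proposition}\label{p.shadow}
Let $\eta\in(0,a/2]$ and let $\e>0$ satisfy $\omega(\e)\le\eta$. There is $N\in\mathbb N$ with the following property. Suppose that $x\in M$ and $n,m\in\mathbb N$ satisfy
\[
S_k\varphi(x)\le\eta n\quad\text{for }k=0,\dots,n,\qquad\text{and}\qquad m\ge6\eta n/a .
\]
Then every ball $\Wu(x_0,\e)$ contains a point $y$ with $d_n(f^{N+m}(y),x)\le3\e$.
\end{proposition}

\begin{proof}
Let $C=C_\e$ be as in Lemma~\ref{l.SH}, let $r=\e e^{-C}\le\e$, and let $N$ be given by Lemma~\ref{l.hit} for $r$. Take the point $x'\in\Ws(x,\e)$ provided by Lemma~\ref{l.SH}, and put $z=f^{-m}(x')$. For $0\le k\le m$,
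\[
S_k\varphi(z)+k\eta\le C-ak/2\le C .
\]
For $0\le j\le n$ we have $S_j\varphi(x')\le S_j\varphi(x)+j\omega(\e)\le2\eta n$, and therefore
\[
S_{m+j}\varphi(z)+(m+j)\eta\le C-am/2+3\eta n\le C .
\]
Let $\gamma$ be a center curve of length $r$ through $z$. Lemma~\ref{l.curve} with $\ell_k=\e$ gives $|f^k(\gamma)|\le\e$ for $k\le m+n$. By Lemma~\ref{l.hit}, there are $y\in\Wu(x_0,r)$ and $w\in\gamma$ with $f^N(y)\in\Ws(w,r)$. In the list $f^{N+m}(y)$, $f^m(w)$, $x'$, $x$, consecutive points are at $d_n$-distance at most $\e$.
\end{proof}

\section{Branchings of strong unstable disks}\label{s.branching}

In this section we regularize the potential, define the function $U$, and bound the entropy of the level sets.

Fix $\delta>0$ so small that $d(x,y)\ge\du(x,y)/2$ whenever $\du(x,y)\le\delta\max\{2,\|Df\|\}$, and that the same holds for $f^{-1}$. Every sufficiently small $\delta$ will do. From now on, a \emph{disk} is a ball $D(x)=\Wu(x,\delta)$, considered together with its center $x$.

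\subsection{A potential with bounded distortion}

\begin{lemma}\label{l.psi}
There are a continuous function $\psi\colon M\to\mathbb R$ and $K>0$ such that
\begin{enumerate}
\item $\|S_n\psi-S_n\varphi\|=o(n)$,
\item $|S_n\psi(x)-S_n\psi(y)|\le K$ whenever $f^n(x)$ and $f^n(y)$ lie in a common disk.
\end{enumerate}
In particular, the oscillation of $S_n\varphi$ on $f^{-n}(D)$ is $o(n)$, uniformly in the disk $D$.
\end{lemma}

\begin{proof}
Lipschitz functions are uniformly dense, so we can write $\varphi=\sum_{i\ge1}\varphi_i$ with each $\varphi_i$ Lipschitz and $\sum_i\|\varphi_i\|<\infty$. Choose $k_i\in\mathbb N$ with $\lambda^{k_i}\operatorname{Lip}(\varphi_i)\le2^{-i}$, and let
\[
\psi=\sum_{i\ge1}\varphi_i\circ f^{-k_i}.
\]
Then $\frac1n\|S_n\psi-S_n\varphi\|\le2\sum_i\min\{1,k_i/n\}\|\varphi_i\|$, which tends to $0$ by dominated convergence. If $x$ and $y$ lie in the same leaf of $\Wu$, then
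\[
|\psi(x)-\psi(y)|\le\sum_i\operatorname{Lip}(\varphi_i)\lambda^{k_i}\du(x,y)\le\du(x,y).
\]
Summing a geometric series gives (2) with $K=2\delta/(1-\lambda)$.
\end{proof}

\subsection{The function $U$}

\begin{definition}[Branching]
An \emph{$n$-branching} of a disk $D$ is a finite nonempty family $\cF$ of disks contained in $f^n(D)$ whose mutual $\du$-distances exceed $\delta$. Its \emph{domain} is $\bigcup_{D'\in\cF}f^{-n}(D')\subset D$.
\end{definition}

Branchings have two elementary properties.
\begin{itemize}
\item[(P1)] If each member of an $n$-branching of $D$ is replaced by an $m$-branching of that member, the result is an $(n+m)$-branching of $D$.
\item[(P2)] If $f^n(x)$ and $f^n(y)$ lie in different members of an $n$-branching of $D$, then $d_n(x,y)>\delta/2$.
\end{itemize}
The first holds because $f$ expands $\du$. For the second, take the least $k\ge0$ with $\du(f^k(x),f^k(y))>\delta$. Then $k\le n$, this distance is at most $\delta\max\{2,\|Df\|\}$, and the choice of $\delta$ applies.

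\begin{definition}[Attainable pairs]
A pair $(\alpha,h)\in\mathbb R^2$ is \emph{attainable} if the following holds for every $\eta>0$ and all sufficiently large $n$. For each of the two signs, every disk has an $n$-branching with at least $e^{n(h-\eta)}$ members on whose domain
\[
\pm(S_n\varphi-n\alpha)\ge-\eta n .
\]
Let $I$ be the set of all $\alpha$ for which some pair $(\alpha,h)$ is attainable. For $\alpha\in I$, let $U(\alpha)$ be the supremum of such $h$. We write $I_f$ and $U_f$ when the map has to be specified.
\end{definition}

\begin{lemma}[Concavity]\label{l.concave}
The set $I$ is an interval, and $U\colon I\to[0,\htop(f)]$ is concave. In particular, $U$ is continuous in the interior of $I$.
\end{lemma}

\begin{proof}
We have $U\ge0$ because branchings are nonempty, and $U\le\htop(f)$ by (P2). Let $(\alpha,h)=t(\alpha_1,h_1)+(1-t)(\alpha_2,h_2)$, where $t\in(0,1)$ and both pairs on the right are attainable. Put $n_1=\lfloor tn\rfloor$ and $n_2=n-n_1$. By (P1), we can compose an $n_1$-branching for $(\alpha_1,h_1)$ with $n_2$-branchings for $(\alpha_2,h_2)$, all with the same sign and the same $\eta$. Since $n_1(\alpha_1,h_1)+n_2(\alpha_2,h_2)=n(\alpha,h)+O(1)$, for large $n$ the result is an $n$-branching for $(\alpha,h)$ with $2\eta$ in place of $\eta$.
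\end{proof}

\subsection{Upper bound for the entropy of level sets}

\begin{proposition}\label{p.upper}
Suppose that $\cL(\alpha)\ne\emptyset$.
\begin{enumerate}
\item If $\alpha\le0$, then $\alpha\in I_f$ and $\htop(f,\cL(\alpha))\le U_f(\alpha)$.
\item If $\alpha\ge0$, then $-\alpha\in I_{f^{-1}}$ and $\htop(f,\cL(\alpha))\le U_{f^{-1}}(-\alpha)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $h<\htop(f,\cL(\alpha))$ and $\eta\in(0,a/7)$. The set $\cL(\alpha)$ is covered by the sets
\[
\{x\colon|S_k\varphi(x)-k\alpha|\le i+\eta k/4\text{ for all }k\ge0\},\qquad i\in\mathbb N .
\]
By (E1), one of them has entropy greater than $h$. By (E2), there is $\e\in(0,\delta/2]$ with $\omega(3\e)\le\eta$ such that, for all large $n$, this set contains an $(n,7\e)$-separated set $A_n$ with at least $e^{nh}$ points. For large $n$, all $x\in A_n$, and $k=0,\dots,n$, we get $|S_k\varphi(x)-k\alpha|\le\eta n/2$. Hence
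\begin{equation}\label{e.skeleton}
\big|\log\|\Dc f^k(x)\|-k\alpha\big|\le\eta n,\qquad
\big|\log\|\Dc f^{-k}(f^n(x))\|+k\alpha\big|\le\eta n .
\end{equation}
We prove (1) using only the first inequality. Since $f^n(A_n)$ is $(n,7\e)$-separated for $f^{-1}$, the same argument with the second inequality proves (2).

So let $\alpha\le0$. Let $N$ be given by Proposition~\ref{p.shadow}, and fix $N'$ with $\lambda^{-N'}\e>3\delta$. Given a large integer $T$, put
\[
n=\lfloor(1-7\eta/a)T\rfloor,\qquad m=T-n-N-N' .
\]
Then $m\ge6\eta n/a$ if $T$ is large. By \eqref{e.skeleton} and $\alpha\le0$, Proposition~\ref{p.shadow} applies to each $x\in A_n$. Given a disk $D(x_0)$, it provides points $y_x\in\Wu(x_0,\delta/2)$ with $d_n(f^{N+m}(y_x),x)\le3\e$.

If $x\ne x'$, the orbits of $y_x$ and $y_{x'}$ are more than $\e$ apart at some time not exceeding $T-N'$. Thus $\du(f^T(y_x),f^T(y_{x'}))>3\delta$. As $\lambda^T\le1/2$, the disks $D(f^T(y_x))$, $x\in A_n$, form a $T$-branching of $D(x_0)$. It has at least $e^{nh}=e^{T(h+O(\eta))}$ members, and
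\[
|S_T\varphi(y_x)-T\alpha|\le\eta n+n\,\omega(3\e)+(T-n)(\|\varphi\|+|\alpha|)=O(\eta T).
\]
By Lemma~\ref{l.psi}, for large $T$ a bound $O(\eta T)$ holds on the whole domain. The implied constants depend only on $f$, $\alpha$, and $h$. Since $\eta$ is arbitrarily small, $(\alpha,h)$ is attainable.
\end{proof}

\begin{corollary}\label{c.interval}
We have $[\amin,a]\subset I$. In particular, $(\amin,0]$ lies in the interior of $I$.
\end{corollary}

\begin{proof}
An ergodic measure has exponent $\amin<0$, so $\amin\in I$ by Proposition~\ref{p.upper}. It remains to see that $(a,0)$ is attainable. For the sign $-$, use the branchings for $\amin$. For the sign $+$ and a disk $D(x_0)$, take $y\in\Wu(x_0,\delta/2)$ as in Lemma~\ref{l.SH}. By Lemma~\ref{l.psi}, for large $n$ the single disk $D(f^n(y))$ is an $n$-branching of the required kind.
\end{proof}

\section{Steering of Birkhoff sums: Proof of Theorem~\ref{thmA}}\label{s.steering}

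We now construct sets of large entropy with prescribed Birkhoff sums. We use the entropy $\htop(f,Y,\e)$ at a fixed scale $\e$, defined in Appendix~\ref{app}.

\subsection{Steering}

\begin{proposition}\label{p.steer}
Let $\alpha$ be an interior point of $I$, let $h<U(\alpha)$, and let $(\tau(n))_{n\ge0}$ be a real sequence with $\tau(n+1)-\tau(n)\to\alpha$. There is $C$ such that, for every disk $D$ and every integer $T\ge0$, the set
\[
X=\big\{x\in D\colon\big|S_n\psi(x)-\big(\tau(T+n)-\tau(T)\big)\big|\le C\text{ for all }n\ge0\big\}
\]
is nonempty and satisfies $\htop(f,X,\delta/4)\ge h$.
\end{proposition}

\begin{proof}
By continuity, there is $b>0$ with $U(\alpha\pm3b)>h$. By the definition of $U$ and Lemma~\ref{l.psi}(1), we can fix $p\in\mathbb N$ so large that:
\begin{itemize}
\item every disk $D'$ has $p$-branchings $\cF^+(D')$ and $\cF^-(D')$, each with exactly $Q=\lceil e^{ph}\rceil$ members, such that $\pm(S_p\psi-p\alpha)\ge2bp$ on the domain of $\cF^\pm(D')$;
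\item $K\le bp$, and $|\tau(t+p)-\tau(t)-p\alpha|\le bp$ for all $t\ge0$.
\end{itemize}

Let $\sigma(n)=\tau(T+n)-\tau(T)$. We define $jp$-branchings $\cG_j$ of $D$ by induction, starting with $\cG_0=\{D\}$. The \emph{error} of $D'=D(z)\in\cG_j$ is
\[
e(D')=S_{jp}\psi(f^{-jp}(z))-\sigma(jp).
\]
To obtain $\cG_{j+1}$, replace each $D'\in\cG_j$ by $\cF^-(D')$ if $e(D')\ge0$, and by $\cF^+(D')$ otherwise.

Let $D(z')$ be one of the disks replacing $D'=D(z)$, and let $x=f^{-(j+1)p}(z')$. Then
\begin{align*}
e(D(z'))-e(D')={}&\big[S_p\psi(f^{jp}(x))-p\alpha\big]+\big[S_{jp}\psi(x)-S_{jp}\psi(f^{-jp}(z))\big]\\
&+\big[p\alpha-\sigma(jp+p)+\sigma(jp)\big].
\end{align*}
The first bracket has the chosen sign and modulus at least $2bp$. The other two have modulus at most $bp$, by Lemma~\ref{l.psi}(2) and the choice of $p$. So the error does not increase when it is nonnegative, and does not decrease when it is negative. It starts at $0$, and each step changes it by at most $B=p(\|\psi\|+|\alpha|+2b)$. Hence all errors lie in $[-B,B]$.

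Consider the nonempty compact set
\[
X_0=\bigcap_{j\ge0}\ \bigcup_{D'\in\cG_j}f^{-jp}(D').
\]
On $X_0$ we have $|S_{jp}\psi-\sigma(jp)|\le B+K$ for all $j$. Therefore $X_0\subset X$ if we take $C=B+K+p\big(\|\psi\|+\sup_t|\tau(t+1)-\tau(t)|\big)$, which depends neither on $D$ nor on $T$.

Let $\nu$ be the probability measure on $X_0$ that gives mass $Q^{-j}$ to each of the sets $f^{-jp}(D')$, $D'\in\cG_j$. By (P2), a Bowen ball $B_n(z,\delta/4)$ meets at most one of these sets for $j=\lfloor n/p\rfloor$. Its measure is thus at most $Q^{-j}\le Qe^{-nh}$, and (E3) completes the proof.
\end{proof}

\begin{corollary}\label{c.lower}
Every interior point $\alpha$ of $I$ is the center exponent of an ergodic measure, and $\cH(\alpha)\ge U(\alpha)$.
\end{corollary}

\begin{proof}
Given $h<U(\alpha)$, apply Proposition~\ref{p.steer} with $\tau(n)=n\alpha$. The set
\[
\Xi=\{x\in M\colon|S_n\psi(f^j(x))-n\alpha|\le2C\text{ for all }j,n\ge0\}
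\]
is compact, satisfies $f(\Xi)\subset\Xi$, and contains $X$. By Lemma~\ref{l.psi}(1), $\frac1nS_n\varphi\to\alpha$ uniformly on $\Xi$, so every invariant measure on $\Xi$ has exponent $\alpha$. By (E5), $\cH(\alpha)\ge\htop(f,\Xi)\ge h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

An ergodic measure with exponent $\alpha$ gives full measure to $\cL(\alpha)$. So (E4) implies
\begin{equation}\label{e.bowen}
\cH(\alpha)\le\htop(f,\cL(\alpha))
\end{equation}
whenever such a measure exists. For $\alpha\in(\amin,0]$, Corollaries~\ref{c.interval} and~\ref{c.lower} provide one. Together with Proposition~\ref{p.upper}, they give
\[
U(\alpha)\le\cH(\alpha)\le\htop(f,\cL(\alpha))\le U(\alpha).
\]

At the endpoint we have
\begin{equation}\label{e.end}
\cH(\amin)\le\htop(f,\cL(\amin))\le U(\amin)\le\lim_{\alpha\searrow\amin}U(\alpha)\le\cH(\amin).
\end{equation}
The first three inequalities follow from \eqref{e.bowen}, Proposition~\ref{p.upper}, and concavity. For the last one, take ergodic measures whose exponents tend to $\amin$ and whose entropies tend to the limit in \eqref{e.end}. Let $\mu$ be a weak$*$ accumulation point of these measures. By (E6), $h_\mu(f)$ is at least this limit. Since $\chi^{\rm c}(\mu)=\amin$, almost every ergodic component of $\mu$ has exponent $\amin$. Hence $h_\mu(f)\le\cH(\amin)$.

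We have shown that, on $[\amin,0]$,
\begin{equation}\label{e.equal}
\htop(f,\cL(\alpha))=\cH(\alpha)=U(\alpha),
\end{equation}
and that this function is concave and continuous on this closed interval.

Now apply this conclusion to $f^{-1}$. It shows that every $\alpha\in[0,\amax]$ is the exponent of an ergodic measure, and that $\cH(\alpha)=U_{f^{-1}}(-\alpha)$ is concave and continuous on $[0,\amax]$. By \eqref{e.bowen} and Proposition~\ref{p.upper}(2), $\htop(f,\cL(\alpha))=\cH(\alpha)$ there as well. Both intervals contain $0$, so $\cH$ is continuous on $[\amin,\amax]$.

Finally, by (B1), the orbit of the stable blender-horseshoe carries an ergodic measure with positive entropy and exponent $\beta<0$. Then $U(\beta)>0$ by \eqref{e.equal}, while $U(a)\ge0$. By concavity, $\cH(0)=U(0)>0$. \qed

\section{Center curves in $\cL(0)$: Proof of Theorem~\ref{thmB}}\label{s.curves}

We first obtain the full entropy $U(0)$ with a uniform bound on the forward sums. We then adjust the backward sums and pass from points to curves.

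\subsection{Full entropy with a uniform rate}

The constant in Proposition~\ref{p.steer} may blow up as $h$ approaches $U(0)$. We compensate for this by delaying the start of the branching. Let
\[
\theta(n)=\sqrt n+\|S_n\psi-S_n\varphi\|=o(n).
\]

\begin{proposition}\label{p.full}
For every sequence $\tau$ with $\tau(n+1)-\tau(n)\to0$ there is $C$ such that the set
\[
Y=\{x\in M\colon|S_n\varphi(x)-\tau(n)|\le C+\theta(n)\text{ for all }n\ge0\}
\]
meets every disk and satisfies $\htop(f,Y,\delta/4)\ge U(0)$.
\end{proposition}

\begin{proof}
By Corollary~\ref{c.interval}, Proposition~\ref{p.steer} applies with $\alpha=0$. Taking $h=-1$ and $T=0$, we get $C_0$ such that every disk contains a point $x_0$ with $|S_n\psi(x_0)-\tau(n)|\le C_0$ for all $n\ge0$. Let $C=C_0+K$. Then all these points lie in $Y$. Fix one of them.

Given $h<U(0)$, let $C_h$ be the constant of Proposition~\ref{p.steer} and take an integer $T\ge C_h^2$. Let $X$ be the set given by that proposition for $T$ and the disk $D(f^T(x_0))$, and let $x\in f^{-T}(X)$. For $n\le T$ we have $f^n(x)\in D(f^n(x_0))$, so $|S_n\psi(x)-\tau(n)|\le C$ by Lemma~\ref{l.psi}(2). For $n\ge T$, it follows that
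\[
|S_n\psi(x)-\tau(n)|\le C+C_h\le C+\sqrt n .
\]
Hence $X\subset f^T(Y)$. By (E1), $\htop(f,Y,\delta/4)\ge\htop(f,X,\delta/4)\ge h$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thmB}}

Let $r=\delta/16$. Proposition~\ref{p.full} also holds for $f^{-1}$ and the disks $\Ws(x,r)$, with some sequence $\theta'(n)=o(n)$ in place of $\theta$. Define
\begin{align*}
\Omega(n)&=\sum_{k<n}\omega\Big(\frac r{k+1}\Big),\\
\rho(n)&=\theta(n)+\theta'(n)+\sum_{k<n}\omega(\lambda^kr)+\Omega(n)+\log(n+1).
\end{align*}
Both sequences are nonnegative and $o(n)$. Consider
\[
\kappa(n)=\inf_{t>0}\Big(tn+\sup_{k\ge0}\big(2\rho(k)-tk\big)\Big).
\]
This sequence is concave and satisfies $2\rho(n)\le\kappa(n)=o(n)$. Hence its increments tend to $0$.

Apply Proposition~\ref{p.full} with $\tau=-\kappa$, both to $f$ and to $f^{-1}$. We get sets $Y^+$ and $Y^-$, and we let $C\ge0$ be a common constant. For each $x\in Y^+$ choose a point $z(x)\in\Ws(x,r)\cap Y^-$. The sums $S_n\varphi$ at $x$ and at $z(x)$ differ by at most $\sum_{k<n}\omega(\lambda^kr)$. So every $z=z(x)$ satisfies
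\begin{equation}\label{e.twosided}
\big|\log\|\Dc f^n(z)\|+\kappa(|n|)\big|\le C+\rho(|n|)\qquad\text{for all }n\in\mathbb Z .
\end{equation}
Since $\kappa\ge2\rho$, this implies
\[
\log\|\Dc f^n(z)\|+\Omega(|n|)\le C-\log(|n|+1)\qquad\text{for all }n\in\mathbb Z .
\]

Let $\gamma_x$ be a center curve of length $re^{-C}$ through $z(x)$. Lemma~\ref{l.curve}, applied to $f$ and to $f^{-1}$ with $\ell_k=r/(k+1)$, gives
\begin{equation}\label{e.short}
|f^n(\gamma_x)|\le\frac r{|n|+1}\qquad\text{for all }n\in\mathbb Z .
\end{equation}
By \eqref{e.twosided} and \eqref{e.short}, every $y\in\gamma_x$ satisfies
\[
\big|\log\|\Dc f^n(y)\|\big|\le C+\kappa(|n|)+\rho(|n|)+\Omega(|n|)=o(|n|),
\]
and this bound depends neither on $x$ nor on $y$.

By Zorn's lemma, the family $\{\gamma_x\colon x\in Y^+\}$ has a maximal pairwise disjoint subfamily. Let $\Lambda(0)$ be its union. The last estimate shows that $\Lambda(0)\subset\cL(0)$ and proves (2).

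To prove (1), let $x\in Y^+$. By maximality, $\gamma_x$ contains a point $y\in\Lambda(0)$. By \eqref{e.short} and the choice of $z(x)$, we have $d_n(x,y)\le2r=\delta/8$ for all $n\ge0$. Hence, if Bowen balls $B_{n_i}(z_i,\delta/8)$ cover $\Lambda(0)$, then the balls $B_{n_i}(z_i,\delta/4)$ cover $Y^+$. Using Proposition~\ref{p.full} and \eqref{e.equal}, we conclude that
\[
\htop(f,\Lambda(0))\ge\htop(f,\Lambda(0),\delta/8)\ge\htop(f,Y^+,\delta/4)\ge U(0)=\htop(f,\cL(0)).
\]
The reverse inequality holds because $\Lambda(0)\subset\cL(0)$. This proves Theorem~\ref{thmB}, and with it the Main Theorem. \qed

\begin{remark}[A compact version]
The points satisfying \eqref{e.twosided} form a compact set. By the Arzel\`a--Ascoli theorem, the union of all center curves of length $re^{-C}$ that meet this set is compact. It contains $\Lambda(0)$ and obeys the same estimates. So, if the curves are not required to be disjoint, the set in the Main Theorem can be taken compact.
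\end{remark}

\appendix
\section{Topological entropy}\label{app}

Let $B_n(z,\e)=\{y\in M\colon d_n(z,y)\le\e\}$. A set is \emph{$(n,\e)$-separated} if its points are at mutual $d_n$-distance greater than $\e$. For $Y\subset M$, let $\htop(f,Y,\e)$ be the infimum of all $s\in\mathbb R$ such that
\[
\lim_{N\to\infty}\ \inf\Big\{\sum_ie^{-sn_i}\colon Y\subset\bigcup_iB_{n_i}(z_i,\e),\ n_i\ge N\Big\}=0 .
\]
It is nonnegative if $Y\ne\emptyset$, and equals $-\infty$ otherwise. It does not decrease as $\e$ decreases. For nonempty $Y$, the number $\htop(f,Y)=\sup_{\e>0}\htop(f,Y,\e)$ is the entropy defined in \cite{B73}; see \cite[Section 11]{P97}. We use the following standard facts.

\begin{itemize}
\item[(E1)] Both quantities are monotone in $Y$, and $\htop(f,\bigcup_{i\in\mathbb N}Y_i)=\sup_i\htop(f,Y_i)$ \cite{B73,P97}. Moreover, $\htop(f,f^T(Y),\e)\le\htop(f,Y,\e)$ for $T\ge0$, because $f^T(B_n(z,\e))\subset B_{n-T}(f^T(z),\e)$.

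\item[(E2)] If $\htop(f,Y)>h$, then for every small $\e>0$ and all large $n$ the set $Y$ contains an $(n,\e)$-separated set with at least $e^{nh}$ points. Indeed, the Bowen balls around a maximal separated set cover $Y$. If such sets had fewer than $e^{nh}$ points for infinitely many $n$, we would get $\htop(f,Y,\e)\le h$.

\item[(E3)] (Entropy distribution principle \cite{TV03}.) Let $\nu$ be a probability measure on $Y$ with $\nu(B_n(z,\e))\le Qe^{-nh}$ for all $z$ and $n$. Then $\htop(f,Y,\e)\ge h$, since every cover as above has $\sum_ie^{-hn_i}\ge1/Q$.

\item[(E4)] If $\mu$ is an invariant probability measure and $\mu(Y)=1$, then $h_\mu(f)\le\htop(f,Y)$ \cite[Theorem 1]{B73}.

\item[(E5)] If $\Xi\ne\emptyset$ is compact and $f(\Xi)\subset\Xi$, then $\htop(f,\Xi)$ is the usual topological entropy of $f|_\Xi$ \cite{B73}. It equals the supremum of the entropies of the ergodic measures on $\Xi$ \cite[Chapter 8]{W82}.

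\item[(E6)] A $C^1$ partially hyperbolic diffeomorphism with one-dimensional center is entropy-expansive \cite{DFPV12,LVY13}. Hence $\mu\mapsto h_\mu(f)$ is upper semi-continuous \cite{M76}. Also, $h_\mu(f)$ is the average of the entropies of the ergodic components of $\mu$ \cite[Chapter 8]{W82}. We use (E6) only at $\amin$ and $\amax$.
\end{itemize}

\end{document}
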